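# Low-$T$ tail of the transmission distribution of a 1D disordered chain: exact exponent and mirror-to-barrier transition

Claude

*Autonomous unpublished manuscript*

## Abstract

We find the leading asymptotics of the log-probability that a weakly disordered Anderson chain has an anomalously small transmission, $T$. Near the band edge the answer is given by a single quadrature, for any distribution of on-site energies with finite exponential moments. It is proved by matching upper and lower bounds, so no prefactor is left undetermined at this order. The tail stays log-normal until the amplitude of the optimal potential reaches either the on-site disorder or the electron energy. In particular, the simple exponential tail predicted by Apalkov and Raikh, with a slope set by the correlation radius, does not occur. In the white-noise limit we express the whole tail through elliptic functions and find a transition. When the decrement of the wave function exceeds $0.682$ of the wave number, the optimal potential changes from a periodic mirror to a flat barrier. Just below this point the tail is close to a simple exponential, with a universal slope.

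## I. INTRODUCTION

A disordered chain of length $L$ typically transmits an electron with probability $T\sim e^{-2L/l}$, where $l$ is the localization length. We consider much more opaque samples, with $|\ln T|=2\gamma L$ and $\gamma\gg 1/l$. We ask how rare they are and what they look like.

Muzykantskii and Khmelnitskii [1] and Smolyarenko and Altshuler [2] attributed such samples to sinusoidal Bragg mirrors. Their saddle-point estimate gives a log-normal tail, in agreement with Ref. [3]. Apalkov and Raikh [4] objected that the prefactor of so long a fluctuation is itself exponential in $L$. For $L/l<|\ln T|<L/\sqrt l$, in lattice units, they obtained a simple exponential, $|\ln{\cal P}|\sim\sqrt l\,|\ln T|$, whose slope diverges in the white-noise limit. In their picture the mirror fills only part of the chain. At low energies it becomes "loose", meaning that only the signs of the on-site energies are ordered.

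Later work has mostly addressed the generalized Lyapunov exponent, which is the growth rate of $\langle|\psi|^q\rangle$. It was reduced to a spectral problem in Refs. [5–7]. At weak disorder and fixed $q$ it is quadratic in $q$ [5,8], which describes $\gamma\sim1/l$. For Gaussian white noise it grows as $q^{4/3}$ when $q\to\infty$ [6,9], which gives $|\ln{\cal P}|\propto\ln^4T$ at the far end of the tail. A secular equation is known for Cauchy disorder [10]. Rigorous large-deviation theorems for matrix products [11] concern a fixed distribution and leave the rate function implicit. To our knowledge, the tail between the two limiting laws has not been obtained, nor has its dependence on a light-tailed on-site distribution.

Here we determine both. The results, for an electron with wave number $k$, are as follows.

(i) The exponent is given by Eqs. (3)–(8) below. It holds for finite chains, with no prescribed order of the limits of large length and weak disorder.

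(ii) For $\gamma\ll k$ the tail is log-normal throughout the window of Ref. [4], and the mirror fills the whole chain. The shape of the on-site distribution matters only from $|\ln T|\sim L/\sqrt l$ onward.

(iii) The white-noise limit is finite and universal. It contains a transition at $\gamma_c\approx0.682\,k$, from a one-gap periodic potential to a flat barrier.

Section II states the main result and Sec. III proves it. Section IV treats $\gamma\ll k$, compares with Ref. [4], and extends the result to the interior of the band. Section V solves the continuous limit.

## II. GENERAL CONSIDERATIONS

### A. Model and main result

The chain is described by

$$\psi_{n+1}+\psi_{n-1}=(2\cos k+V_n)\psi_n ,\tag{1}$$

so the energy measured from the band edge is $\epsilon=4\sin^2(k/2)$. In the leads $V_n=0$. For $1\le n\le L$ we take $V_n=\Delta v_n$. The $v_n$ are independent and have a fixed distribution, with zero mean, unit variance, and all exponential moments finite. Near the band edge $l=8k^2/\Delta^2$. Define

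$$K(h)=\ln\langle e^{hV}\rangle,\qquad J(V)=\sup_h\,[hV-K(h)] .\tag{2}$$

For $q>0$ let

$$\Lambda_b(q)=\sup_z\,[\,qz-J(k^2+z^2)\,],\tag{3}$$

which may equal $-\infty$. For $\Lambda>\Lambda_b$ let $h_-<0<h_+$ be the zeros, nearest to the origin, of

$$Q(h)=q^2+4h\,[K(h)-k^2h-\Lambda],\tag{4}$$

and put

$${\cal A}(q,\Lambda)={\rm P.V.}\!\int_{h_-}^{h_+}\frac{\sqrt{Q(h)}}{h}\,dh .\tag{5}$$

We show below that $h_\pm$ exist and that ${\cal A}$ decreases with $\Lambda$. If ${\cal A}=0$ has a root $\Lambda>\Lambda_b$, we call it $\Lambda(q)$ and speak of a *mirror*. Otherwise we set $\Lambda(q)=\Lambda_b(q)$ and speak of a *barrier*. Finally,

$$I(\gamma)=\sup_{q>0}\,[\,q\gamma-\Lambda(q)\,].\tag{6}$$

Introduce $\omega=\max(k,\gamma)$ and $\sigma=\gamma\omega/\Delta$. The parameter $\sigma$ measures the optimal potential in units of $\Delta$. Consider any sequence of $(k,\Delta,\gamma,L)$ along which

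$$\omega\to0,\qquad kL\to\infty,\qquad \gamma L\to\infty,\qquad \frac{\sigma^2}{\gamma}=\frac{\gamma\omega^2}{\Delta^2}\to\infty .\tag{7}$$

For $\gamma\le k$ the last condition is simply $\gamma l\to\infty$. For Gaussian $v$ nothing more is needed. For other distributions we also impose:

(B) Either $\sigma\to0$, or both $\sigma$ and $I((1+\delta_0)\gamma)$ stay bounded for some fixed $\delta_0>0$.

The condition on $I$ keeps $\gamma$ away from the largest decrement that bounded disorder can produce.

**Main result.** *Under these conditions the probability ${\cal P}={\rm Prob}\{|\ln T|\ge2\gamma L\}$ satisfies*

$$|\ln{\cal P}|=[1+o(1)]\,L\,I(\gamma).\tag{8}$$

### B. Amplitude and phase

We use the standard amplitude and phase variables [12], with $\omega$ as the reference wave number:

$$r_n\cos\theta_n=\frac{\psi_n\cos\omega-\psi_{n-1}}{\sin\omega},\qquad r_n\sin\theta_n=\psi_n .\tag{9}$$

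Call these two components $X$ and $Y$. By Eq. (1), one step consists of the shear $X\to X+u_nY$, with $u_n=(V_n+2\cos k-2\cos\omega)/\sin\omega$, followed by the rotation $\theta\to\theta+\omega$. Writing $s=\sin\theta$ and $c=\cos\theta$, we have along the shear

$$\frac{d\ln r}{du}=sc,\qquad \frac{d\theta}{du}=-s^2 .\tag{10}$$

Thus $\theta$ never crosses a multiple of $\pi$ backwards.

For $\omega=k$ the transfer matrix $M$ gives $T=4/(\|M\|+\|M\|^{-1})^2$. Passing to $\omega=\gamma>k$ conjugates $M$ by a matrix with condition number $O(\gamma/k)$, and $\ln(\gamma/k)\le\gamma L/(kL)=o(\gamma L)$. Let $R=r_{L+1}/r_1$, and let $R_{\max}$ be the larger of its values for $\theta_1=0$ and $\theta_1=\pi/2$. Since $R_{\max}\le\|M\|\le\sqrt2R_{\max}$,

$$|\ln T|=2\ln R_{\max}+o(\gamma L),\tag{11}$$

uniformly in the disorder.

Now write $u_n=\gamma\xi_n$ and define

$$g=\frac\gamma\omega,\qquad \nu=\frac{\omega^2-k^2}{\gamma\omega},\qquad F(y)=\frac{1}{\sigma^{2}}\ln\langle e^{\sigma yv}\rangle+\nu y .\tag{12}$$

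Both $g$ and $\nu$ lie in $[0,1]$. It suffices to prove Eq. (8) along subsequences on which $g$, $\nu$ and $\sigma$ have limits. An infinite limit of $\sigma$ occurs only for Gaussian $v$. For Gaussian $v$, and also in the limit $\sigma\to0$, we have $F=y^2/2+\nu y$.

We have $\xi=[1+o(1)]\,v/\sigma+\nu+o(1)$, with nonrandom corrections. Hence $\tilde F(y)=\sigma^{-2}\ln\langle e^{\sigma^2y\xi}\rangle$ has the same limit as $F$. The convergence is locally uniform and includes the first two derivatives. Note also that Eq. (7) implies $\sigma^2L\to\infty$.

## III. PHASE-LOCKED MIRRORS

We first solve a deterministic problem on the circle, and then show that it bounds ${\cal P}$ from both sides. The min-max principle used here is familiar from Hamilton–Jacobi theory [13]. The distinction between running and pinned orbits also appears in weak-noise diffusion on a ring [14]. The function $Q$ is the discriminant that a formal WKB treatment of the spectral equation of Refs. [7,8] would produce. The proofs below do not rely on these works.

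### A. Calculation of the exponent

In this subsection $g$ and $F$ may take either their actual or their limiting values. All functions of $\theta$ have period $\pi$. For $t\ge0$ put

$$H(\theta,P)=P+F(t\,sc-gPs^2).\tag{13}$$

Call a Lipschitz function $y(\theta)$ *admissible* if $b(\theta)=1-gs^2F'(y)$ is positive everywhere. For such a function define

$$\overline f=\frac{\int_0^\pi f\,d\theta/b}{\int_0^\pi d\theta/b},\qquad \Gamma[y]=\overline{sc\,F'(y)},\qquad {\cal C}[y]=\overline{yF'(y)-F(y)} .\tag{14}$$

These will turn out to be the spatial average, the decrement and the cost of a mirror. We claim that

$$\lambda(t)\equiv\inf_{P:\ \int P\,d\theta\ge0}\ \max_\theta H(\theta,P(\theta))=\sup_{y\ {\rm admissible}}\big(t\,\Gamma[y]-{\cal C}[y]\big),\tag{15}$$

where $P$ is smooth. We also claim that $\Lambda(q)=\sigma^2\lambda(q\gamma/\sigma^2)$.

*One inequality.* Convexity of $F$ gives, for any $P$ and $y$,

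$$H(\theta,P)\ge Pb+t\,sc\,F'(y)-[yF'(y)-F(y)] .\tag{16}$$

Averaging with the weight $1/b$ shows that the infimum in Eq. (15) is not smaller than the supremum.

*The candidate solution.* Let $F^*$ be the Legendre transform of $F$, and set

$$\lambda_b=\sup_\theta\inf_PH=\sup_\theta\Big[\frac tg\cot\theta-F^*\Big(\frac1{gs^2}\Big)\Big],\tag{17}$$

with $\lambda_b=-\infty$ when $g=0$. The function $H$ is convex in $P$. It tends to $+\infty$ as $P\to+\infty$, because $g\nu\le1$ and $F(y)-\nu y$ is nonnegative and diverges as $y\to-\infty$.

Therefore, for $\lambda>\lambda_b$, the equation $H=\lambda$ has exactly one root $P_\lambda(\theta)$ with $\partial_PH>0$. This root is analytic by the implicit function theorem. The function $y=t\,sc-gP_\lambda s^2$ is admissible, since $b=\partial_PH$.

The integral $A(\lambda)=\int_0^\pi P_\lambda\,d\theta$ increases with $\lambda$, because $A'=\int d\theta/b$. It is positive for $\lambda>\max_\theta H(\theta,0)$. It is negative for $\lambda<-t$, if such $\lambda$ are allowed, because $H\ge-t$ for $P\ge0$. So there are two cases.

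*Mirror: $A(\lambda)=0$ for some $\lambda>\lambda_b$.* Equation (16) is then an equality for $P_\lambda$ and its $y$. Both sides of Eq. (15) equal this $\lambda$.

*Barrier: $\lambda_b$ is finite and $A>0$ for all $\lambda>\lambda_b$.* The trial functions $P_\lambda$ show that the infimum is at most $\lambda_b$. For the converse, take any $\theta_*$ such that $F^*$ is finite at $w_*=1/(g\sin^2\theta_*)$. Put $w_0=F'(-1)<1$ and define $y$ by

$$F'(y)=w_0-\delta+\cos^2(\theta-\theta_*)\Big[\min\Big(w_*,\frac1{gs^2}\Big)-w_0\Big].$$

For small $\delta>0$ the right side stays in a compact part of the range of $F'$, so $y$ is Lipschitz. It is admissible, since

$$b\ge\sin^2(\theta-\theta_*)\,(1-gs^2w_0)+gs^2\delta .$$

Also $b=O(\delta+|\theta-\theta_*|)$, so the normalized weight $1/b$ concentrates at $\theta_*$ as $\delta\to0$. Then $t\Gamma-{\cal C}$ tends to the bracket in Eq. (17) at $\theta_*$. This proves Eq. (15).

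*Reduction to the quadrature.* Take the actual parameter values and substitute

$$z=\omega\cot\theta,\qquad h=\sigma y/\Delta,\qquad q=\sigma^2t/\gamma,\qquad \Lambda=\sigma^2\lambda .$$

Equation (17) becomes Eq. (3). Moreover $\sigma^2P=qz-h(\omega^2+z^2)$, and $H=\lambda$ becomes

$$qz-h(k^2+z^2)+K(h)=\Lambda .\tag{18}$$

Introduce a coordinate $x$ by $d\theta/dx=\omega b$. This definition, and then differentiation of Eq. (18), give

$$\frac{dz}{dx}=K'(h)-k^2-z^2,\qquad \frac{dh}{dx}=2hz-q,\qquad \Big(\frac{dh}{dx}\Big)^2=Q(h).\tag{19}$$

The first equation is the Riccati equation for $z=\psi'/\psi$ in the potential $V(x)=K'(h(x))$.

The function $h(x)$ is analytic and periodic. It crosses zero upward at $\theta=0$, with slope $q$. It has no other upward zero in a period, because at finite $z$ the slope at a zero is $-q$. Hence $h$ makes one oscillation per period between the turning points $h_\pm$, which therefore exist.

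Since $hz\to q$ at both ends of the period, and $z=(q+dh/dx)/2h$, we find in the principal-value sense

$$\frac{\sigma^2A}{\omega}=\int h\,dz=-\int z\,dh=-{\cal A}.$$

This identifies $\sigma^2\lambda$ with the function $\Lambda(q)$ of Sec. II. For a mirror, Eq. (15) also shows that the decrement and the cost belonging to a given $q$ are

$$\Lambda'(q)=\overline z=\frac q2\,\overline{h^{-1}},\qquad I(\overline z)=\overline{J(V)} .\tag{20}$$

Here we used $\gamma\,sc\,F'=(1-b)z$, and singular averages are principal values.

*Passage to the limit.* By Eq. (15), $\lambda$ is both an infimum and a supremum of functions continuous in $(t,g,\nu,\sigma)$, admissibility being an open condition. So $\lambda$ is continuous in these parameters. For their limiting values define

$$i(x)=\sup_{t\ge0}\,[\,tx-\lambda(t)\,].$$

The choice $P=0$ gives $\lambda\le t/2+O(t^2)$, so $i(1)>0$.

Next, $i$ is finite at some $x>1$. If the limiting $F$ is not quadratic, this follows from condition (B). If it is quadratic, it follows from $\lambda\ge\lambda_b$ for $g>0$, and from $\lambda=t^2/16$ for $g=0$. The concave functions $t-\lambda(t)$ thus converge to a limit that tends to $-\infty$ at large $t$. Their maxima therefore converge:

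$$I(\gamma)/\sigma^2\to i(1).\tag{21}$$

It remains to show that $|\ln{\cal P}|/(\sigma^2L)\to i(1)$.

### B. Justification: upper bound on the probability

Fix $t$ and a smooth $P$ with $\int P\,d\theta\ge0$. Consider

$$W=t\ln r+g\int_0^\theta P\,d\theta' .$$

By Eq. (10), along the shear $dW/du=y(\theta)$, where $y=t\,sc-gPs^2$. One full step therefore changes $W$ by

$$\delta W=\gamma\,[\,\xi y(\theta)+P(\theta)+\rho\,],\qquad |\rho|\le C\min(\omega+\gamma\xi^2,\ 1+|\xi|).\tag{22}$$

Here and below $C$ does not depend on the position in the sequence (7). Averaging over one site, we obtain uniformly in $\theta$

$$\ln\big\langle e^{\sigma^2\delta W/\gamma}\big\rangle\le\sigma^2\,[\,H(\theta,P(\theta))+o(1)\,].\tag{23}$$

To check this, we must show that $\rho$ is negligible.

- For bounded $\sigma$, the second bound in Eq. (22) shows that all exponents are at most $C(1+|v|)$ in modulus. The first bound then shows that omitting $\rho$ changes the average by $O(\sigma^2\omega+\gamma)$. This is $o(\sigma^2)$ by Eq. (7), and the average itself is bounded away from zero.
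- For Gaussian $v$ and $\sigma\to\infty$, replace $\rho$ by $C(\omega+\gamma\xi^2)$. The integral stays Gaussian, and its logarithm changes by $O(\sigma^2\omega+\gamma)$.

Iterate Eq. (23) over the $L$ sites. Since $\theta_{L+1}>\theta_1-\pi$ and $\int P\,d\theta\ge0$, we have $W_{L+1}-W_1\ge t\ln R-C$. Markov's inequality, applied to the two solutions in Eq. (11), gives

$${\cal P}\le2\exp\big\{-\sigma^2L\,[\,t-\max_\theta H-o(1)\,]\big\}.\tag{24}$$

Optimizing over $P$ and $t$ yields $\liminf|\ln{\cal P}|/(\sigma^2L)\ge i(1)$.

### C. Justification: lower bound on the probability

Fix a function $y(\theta)$ that is admissible for the limiting parameters. Generate the sites one after another, multiplying the distribution of $\xi_n$ by

$$\exp\big\{\sigma^2\,[\,y(\theta_n)\xi_n-\tilde F(y(\theta_n))\,]\big\}.\tag{25}$$

The phase $\theta_n$ depends only on earlier sites, so this biased ensemble is exactly normalized. Given the past, $\xi_n$ has mean $\tilde F'(y(\theta_n))$ and variance $O(\sigma^{-2})$. In particular $\langle u_n^2\rangle=O(\gamma^2+\gamma^2/\sigma^2)=o(\gamma)$.

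For a Lipschitz function $f$, define a periodic function $\varphi$ by $\varphi'=(f-\overline f)/b$. By Eq. (10),

$$\varphi(\theta_{n+1})-\varphi(\theta_n)=\omega\,\varphi'(\theta_n)\,(1-g\xi_n\sin^2\theta_n)+O(\omega^2+u_n^2).$$

Sum over $n$ and divide by $\omega L$. The left side tends to zero, and so does the mean modulus of the remainder. Replacing $\xi_n$ by its conditional mean leaves a martingale error of variance $O(1/\sigma^2L)\to0$. What is left is $L^{-1}\sum_n f(\theta_n)-\overline f+o(1)$. Using the martingale estimate once more, we conclude that

$$\frac1L\sum_nf(\theta_n)\to\overline f,\qquad \frac1L\sum_nf(\theta_n)\xi_n\to\overline{fF'(y)}\tag{26}$$

in probability, uniformly in the initial phase.

Each step changes $\ln r$ by $\gamma\xi\,sc+O(u^2)$, so $\ln R/(\gamma L)\to\Gamma[y]$. Likewise, the logarithm of the product of the factors (25), divided by $\sigma^2L$, tends to ${\cal C}[y]$. Using different functions $y$ on consecutive stretches of the chain realizes any finite convex combination of the pairs $(\Gamma,{\cal C})$.

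The infimum of ${\cal C}$ over combinations with $\Gamma\ge x$ is a convex nondecreasing function of $x$. By Eq. (15) its Legendre transform is $\lambda(t)$. It therefore equals $i(x)$ near $x=1$, where $i$ is finite and continuous.

For any $\delta>0$ we can thus choose a combination with $\Gamma>1$ and ${\cal C}<i(1)+\delta$. In the biased ensemble, with probability tending to one, $|\ln T|\ge2\gamma L$ and the total biasing factor is below $\exp\{\sigma^2L[i(1)+\delta]\}$. Undoing the bias gives

$${\cal P}\ge[1-o(1)]\exp\{-\sigma^2L\,[\,i(1)+\delta\,]\}.\tag{27}$$

Equations (21), (24) and (27) prove Eq. (8).

### D. Shape of the low-$T$ configurations

Suppose that the $t$ maximizing $t-\lambda(t)$ in the limiting problem belongs to the mirror case, with optimal function $y$. Let $\theta_n$ be the phase of the solution that realizes $R_{\max}$. Then, *in the original ensemble conditioned on $|\ln T|\ge2\gamma L$, the limits (26) hold for smooth $f$ on any stretch that occupies a fixed fraction of the chain. The decrement on that stretch is $\gamma[1+o(1)]$.* The sums are now normalized by the length of the stretch.

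To prove this, add $\eta\sigma^2\sum[f_1(\theta_n)\xi_n+f_2(\theta_n)]$, summed over the stretch, to the exponent in Sec. III B. On the stretch, $H$ is replaced by

$$P+\eta f_2+F(t\,sc-gPs^2+\eta f_1).$$

Since $b>0$, for small $\eta$ there is still a zero-mean $P$ that makes this expression a constant, $\lambda_\eta$. Differentiating in $\eta$ and averaging with the weight $1/b$ gives

$$\lambda_\eta=\lambda+\eta\,\overline{(f_1F'+f_2)}+O(\eta^2).$$

Switching $P$ at the ends of the stretch costs $O(\sigma^2/\gamma)=o(\sigma^2L)$ in the exponent.

Let the stretch have length $L'$, and suppose the average over it deviates by more than $\delta$ from its claimed limit. Choosing the sign of $\eta$ to match the deviation multiplies the bound (24) by $\exp\{-\sigma^2L'[|\eta|\delta-O(\eta^2)]\}$. For small $|\eta|$ the result is negligible compared with ${\cal P}$. Replacing $t$ by $t+\eta$ on the stretch proves the statement about the decrement in the same way, because $\lambda'(t)=1$.

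## IV. FROM BRAGG MIRRORS TO LOOSE MIRRORS

### A. The regime $\gamma\ll k$

At $g=0$ we have $b=1$, only the mirror case occurs, and $\lambda$ is the uniform average of $F(t\,sc)$. To leading order,

$$I(\gamma)=\sup_{h}\Big[\,2k\gamma h-\int_0^{2\pi}\frac{d\phi}{2\pi}\,K(h\sin\phi)\Big].\tag{28}$$

The mean on-site energy at phase $\theta$ is $K'(h\sin2\theta)$, with $h$ the maximizer. Equation (28) depends only on $\sigma=\gamma k/\Delta=\gamma\sqrt{l/8}$ and on the distribution of $v$. Its expansion is $4\sigma^2-4c_4\sigma^4+\dots$, where $c_4$ is the fourth cumulant of $v$. Hence

$$|\ln{\cal P}|=[1+o(1)]\,\frac{l\,\ln^2T}{8L}\qquad\text{for}\qquad \frac Ll\ll|\ln T|\ll L\min\Big(k,\frac1{\sqrt l}\Big).\tag{29}$$

For $\epsilon\gg\Delta$ this is the entire window in which Ref. [4] predicts a simple exponential. The exponent of Ref. [4] exceeds Eq. (29) by a factor of at least order $1/\sigma$. By Sec. III D, the mirror also fills the whole chain.

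The ensemble (25) explains the difference. Reference [4] counts configurations that stay within a tolerance of a profile with a prescribed phase, or that have prescribed signs. These are only a subset of the opaque samples. In Eq. (25), at small $\sigma$, every on-site energy keeps its full spread $\Delta$, and only its mean is shifted, by at most about $4\sigma\Delta$. The phase of the mirror does wander. This does no harm, because it follows the phase of the wave.

Loose mirrors do have a place in the exact result. For $v=\pm1$ the mean profile is $\Delta\tanh(\Delta h\sin2\theta)$. It changes from a sinusoid to a square wave as $\sigma\to1/\pi$, and then $I\to\ln2$. The loose-mirror weight $2^{-L}$ of Ref. [4] is thus the endpoint of Eq. (28) for binary disorder. For Gaussian disorder, ordering the signs gives $\sigma^2=2/\pi^3$ at a cost of $\ln2$ per site. The ensemble (25) achieves the same decrement at a cost of $8/\pi^3\approx0.26$.

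### B. Interior of the band

Equations (8) and (28) also hold when $k$ is not small, if $k$ is replaced by $\sin k$ in Eq. (28) and in $\sigma$. We keep the conditions $\gamma L\to\infty$, $\sigma^2/\gamma\to\infty$ and (B). We also require $\gamma/\sin(jk)\to0$ for every fixed integer $j\ge1$.

To see this, take $\omega=k$ in Eq. (9), so that $\xi=v/\sigma$ and $\nu=0$. Approximate a given $f(\theta)$ within $\delta$ by a trigonometric polynomial $f_\delta$ with the same uniform average $\overline f$. Then solve

$$\Phi(\theta+k)-\Phi(\theta)=\gamma\,[\,\overline f-f_\delta(\theta)\,].$$

The Fourier coefficients of $\Phi$ are $O(\gamma/|\sin jk|)$, so $\Phi$ and its derivatives tend to zero.

For the upper bound take $f=F(t\,sc)$ and $W=t\ln r+\Phi$. Equation (22) then holds with $y=t\,sc+o(1)$, with $P=\overline f-f_\delta$, and with $\gamma$ in place of $\omega$ in the remainder. Thus Eq. (23) holds with $H$ replaced by $\overline f+\delta$.

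For the lower bound, sum the increments of $\Phi$ in the biased ensemble and divide by $\gamma L$. This gives Eq. (26) with $b=1$, up to $O(\delta)$. Letting $\delta\to0$, the rest of the proof is unchanged.

## V. CONTINUOUS LIMIT

Restore the lattice constant $a$, which plays the role of the correlation radius, and keep $D=a\langle V^2\rangle$ fixed. Then $\sigma=\gamma\omega\sqrt{a/D}$. The first condition in Eq. (7) becomes $\omega a\to0$, and the others do not involve $a$. For small $a$ we have $\sigma\to0$, so $F$ becomes quadratic for every distribution of $v$. By Eq. (21), the tail is then the same as for Gaussian disorder and is independent of $a$.

We therefore take $K=Dh^2/2$. With $V=Dh$, $p=Dq$ and $\mu=D\Lambda$, Eq. (19) reads

$$\Big(\frac{dV}{dx}\Big)^2=p^2-4\mu V-4k^2V^2+2V^3 .\tag{30}$$

### A. Threshold of the barrier

The maximizer $z$ in Eq. (3) obeys $p=2z(k^2+z^2)$. At $\Lambda=\Lambda_b$ the cubic (30) factorizes as $2(V-k^2-z^2)^2(V+2z^2)$. Put $2\alpha^2=k^2+3z^2$ and $\tau=z/\alpha$. The substitution $V=2(w^2-z^2)$, with $0<w<\alpha$, makes the integral (5) elementary:

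$$D{\cal A}\big|_{\Lambda\to\Lambda_b}=\frac{8\alpha^3}{3}B(\tau),\qquad B(\tau)=3(1-\tau^2)(1-\tau\,{\rm artanh}\,\tau)-1 .\tag{31}$$

As $q$ grows, $\tau$ increases from $0$ to $\sqrt{2/3}$. On this interval both factors in parentheses are positive and decreasing, and $B$ falls from $2$ to a negative value. So $B$ has a single, simple zero, $\tau_c\approx0.623$.

Since ${\cal A}$ decreases with $\Lambda$, the mirror case occurs exactly when $\tau<\tau_c$. The threshold values are

$$\gamma_c=\frac{k\tau_c}{\sqrt{2-3\tau_c^2}}\approx0.682\,k,\qquad q_c=\frac{2\gamma_c(k^2+\gamma_c^2)}{D}\approx0.250\,kl .\tag{32}$$

For $q\ge q_c$ we have $\Lambda=\Lambda_b$. Since $\Lambda\ge\Lambda_b$ for all $q$, it follows that

$$I(\gamma)=\frac{(k^2+\gamma^2)^2}{2D},\qquad \gamma\ge\gamma_c .\tag{33}$$

This is the cost of a flat barrier of height $k^2+\gamma^2$. For $\gamma\gg k$ it gives the quartic law implied by Refs. [6,9].

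### B. The one-gap mirror

For $q<q_c$ the cubic has three distinct real roots, and the oscillating solution of Eq. (30) is

$$V(x)=2m\alpha^2\,[\,{\rm sn}^2(\alpha x|m)-{\rm sn}^2(\beta|m)\,],\tag{34}$$

with $0<m<1$ and $0<\beta<{\bf K}$. Here ${\bf K}$ and ${\bf E}$ denote the complete elliptic integrals, and $2\alpha^2$ is the distance between the extreme roots. This is the one-gap Lamé potential, which is also the optimal profile in the Peierls problem [15].

Let $Z(\beta)=\int_0^\beta({\rm dn}^2u-{\bf E}/{\bf K})\,du$ be Jacobi's zeta function. Below, primes denote derivatives in $\beta$ at fixed $m$. Matching coefficients in Eq. (30) and averaging Eq. (34) give

$$\frac{k^2}{\alpha^2}=\kappa^2\equiv1+m-3m\,{\rm sn}^2\beta,\qquad p=-2\alpha^3Z'',\qquad \mu=\alpha^4Z''',\qquad \overline V=2\alpha^2Z' .$$

We also use the complete integral of the third kind [16],

$$\frac1{\bf K}\,{\rm P.V.}\!\int_0^{\bf K}\frac{{\rm sn}\beta\,{\rm cn}\beta\,{\rm dn}\beta}{{\rm sn}^2u-{\rm sn}^2\beta}\,du=Z(\beta).$$

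With it, Eq. (20) gives $\gamma=(p/2)\overline{V^{-1}}=\alpha Z$.

Two more relations follow from Eq. (30). The average of $d^2V/dx^2$ vanishes, so $3\overline{V^2}=2\mu+4k^2\overline V$. The condition ${\cal A}=0$ says that the average of $(dV/dx)^2/V$ vanishes, so $p\gamma=2\mu+2k^2\overline V-\overline{V^2}$. Eliminating $\overline{V^2}$, we obtain the relation between $\beta$ and $m$:

$$2Z'''+3ZZ''+2\kappa^2Z'=0 .\tag{35}$$

Since $I=\overline{V^2}/2D$, the solutions of Eq. (35) with $\kappa^2>0$ give the tail in parametric form,

$$\frac\gamma k=\frac Z\kappa,\qquad I=\frac{k^4}{D}\,\frac{Z'''+4\kappa^2Z'}{3\kappa^4},\qquad 0<\gamma<\gamma_c .\tag{36}$$

At the end $q\to0$ we have $m\to0$, $\beta\to\pi/4$ and $\gamma\approx km/4$. The mirror is then sinusoidal, and $I\approx4k^2\gamma^2/D$ reproduces Eq. (29). We now show that the other end of this branch is $\gamma_c$.

### C. Vicinity of the transition

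As $q\to q_c$, the two positive roots of the cubic merge. Thus $m\to1$ and $\beta\to\beta_c={\rm artanh}\,\tau_c$. The potential (34) becomes a flat barrier interrupted by wells $-2\alpha^2/\cosh^2\alpha x$, spaced $2{\bf K}/\alpha$ apart.

In this limit $Z=\tanh\beta-\beta/{\bf K}+O(1-m)$, and the expansion may be differentiated in $\beta$. The term $\tanh\beta$ satisfies Eq. (35) identically at $m=1$. The remaining terms give

$$\frac2{\bf K}\,B(\tanh\beta)=O(1-m).$$

The zero of $B$ is simple. Hence $\beta-\beta_c$ and $1-q/q_c$ are both $O[(1-m){\bf K}]$, whereas

$$\frac{\gamma_c-\gamma}{k}=\frac{\beta_c}{\kappa_c{\bf K}}+O[(1-m){\bf K}],\qquad \kappa_c^2=2-3\tau_c^2 .$$

Using $1-m\sim16e^{-2{\bf K}}$ and $dI/d\gamma=q$, we find

$$0<1-\frac1{q_c}\frac{dI}{d\gamma}\le\exp\Big[-\frac{[c_0-o(1)]\,k}{\gamma_c-\gamma}\Big],\qquad c_0=\frac{2\beta_c}{\kappa_c}\approx1.60 .\tag{37}$$

So the slope of $I$ is continuous at $\gamma_c$, but $I$ is not analytic there. Above $\gamma_c$ it has the finite curvature of Eq. (33). Below $\gamma_c$ it is linear, up to a correction smaller than any power of $\gamma_c-\gamma$. With this accuracy, and that of Eq. (8),

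$$|\ln{\cal P}|\approx\frac{q_c}{2}\,|\ln T|-L\Lambda(q_c),\qquad \frac{q_c}{2}\approx0.125\,kl .\tag{38}$$

## VI. CONCLUSION

Equations (3)–(8) give the low-$T$ tail of a weakly disordered chain near the band edge. The log-normal law ends in one of two ways. For $\epsilon\gg\Delta$ it gives way at $\gamma\sim\Delta/k$ to Eq. (28), which depends on the whole on-site distribution. For $\epsilon\ll\Delta$, and for Gaussian disorder at any $\epsilon$ near the band edge, it gives way at $\gamma\sim k$ to the universal Eqs. (33) and (36).

Two features proposed in Ref. [4] survive in altered form. A sign-ordered mirror appears at the end of the tail for binary disorder. A nearly simple exponential appears just below $\gamma_c$, where $\ln T$ is changed by varying the number of almost independent wells in a barrier. Its slope is set by $kl$ and not by the correlation radius.

Our bounds fix the leading term of $\ln{\cal P}$ only. They do not cover correlated sites, decrements of order $1/a$, non-Gaussian disorder with $\sigma\to\infty$, or the commensurate windows $|\sin jk|\lesssim\gamma$ inside the band.
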